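\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Lc}{\mathcal{L}_c}

\begin{document}
\begin{abstract}
  We give a short proof of Drake's theorem that the associated Hermite
  polynomials are orthogonal, with $L^2$ norms $(c)_n$, with respect to
  moments that count weighted complete matchings. The proof is one
  induction whose step deletes one edge. It uses no involution, lattice
  paths, or model of the polynomials, and it treats both of Drake's
  weightings at once. We also rederive his interpretations of the
  moments as rooted maps and connected matchings, and give a
  counterexample to his linearization conjecture.
\end{abstract}

\title[Orthogonality of associated Hermites]
{A short proof of the orthogonality of associated Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
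\maketitle

Askey and Wimp \cite{AW} studied the \emph{associated Hermite
polynomials} by analytic methods, and Drake \cite{Drake} gave them a
combinatorial theory. His central theorem is their orthogonality with
respect to moments that count weighted matchings. In
Section~\ref{s:orth} we prove that theorem by showing that multiplying
$x^k$ by the $n$th polynomial simply forces the first $n$ vertices of a
matching to be left endpoints. Then in Section~\ref{s:moments} we pass
from matchings to Dyck paths, connected matchings and rooted maps. We
close with a look at products of three polynomials.

No theory of orthogonal polynomials is assumed, and none of our proofs
relies on a cited result. We write $[n]=\{1,\dots,n\}$ and
$(c)_n=c(c+1)\cdots(c+n-1)$. The parameter $c$ is an indeterminate, so
it may be given any value.

\section{Matchings and orthogonality}\label{s:orth}

The polynomials $H_n=H_n(x;c)$ are defined by $H_{-1}=0$, $H_0=1$ and
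\begin{equation}\label{e:rec}
  H_{n+1}=xH_n-(n-1+c)H_{n-1}\qquad(n\ge0).
\end{equation}
In particular $H_n$ is monic of degree $n$.

A \emph{complete matching} of $[N]$ is a partition of $[N]$ into edges
$(i,j)$ with $i<j$. We call $i$ an \emph{opener} and $j$ a
\emph{closer}. An edge $(a,b)$ \emph{nests} $(i,j)$ if $a<i<j<b$, and is
a \emph{right crossing} of $(i,j)$ if $i<a<j<b$. Fix either of Drake's
two weightings:
\begin{enumerate}
  \item[(A)] an edge has weight $c$ if no edge nests it, and $1$
  otherwise;
  \item[(B)] an edge has weight $c$ if it has no right crossing, and $1$
  otherwise.
\end{enumerate}
The weight of a matching is the product of the weights of its edges. Let
$\mu_k(c)$ be the total weight of the complete matchings of $[k]$, and
let $\Lc$ be the linear functional with $\Lc(x^k)=\mu_k(c)$. We will see
in Section~\ref{s:dyck} that both weightings give the same moments, and
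that these agree with Drake's other definition by Dyck paths.

\subsection{Proof of the orthogonality relation}

Our goal is the following result of \cite[\S1.1]{Drake}.

\begin{theorem}\label{t:orth}
  For all $n,m\ge0$,
  \[
    \Lc(H_nH_m)=\begin{cases}0&n\ne m,\\ (c)_n&n=m.\end{cases}
  \]
\end{theorem}

One lemma is needed. For $n,k\ge0$, let $F(n,k)$ be the total weight of
the complete matchings of $[n+k]$ in which $1,\dots,n$ are all openers.
Put $F(-1,k)=0$.

\begin{lemma}\label{t:key}
  For all $n,k\ge0$ we have $\Lc(x^kH_n)=F(n,k)$.
\end{lemma}

\begin{proof}
  Sort the matchings counted by $F(n,k+1)$ according to vertex $n+1$.
  Those in which it is an opener contribute $F(n+1,k)$.

  In the others, $n+1$ closes an edge $e=(i,n+1)$ with $i\in[n]$, and
  $e$ is the first edge to close. The edges nesting $e$ are those opened
  at $1,\dots,i-1$, and its right crossings are those opened at
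  $i+1,\dots,n$. So $e$ has weight $c$ for exactly one of the $n$ values
  of $i$, namely $i=1$ under (A) and $i=n$ under (B). Delete $e$ with
  its endpoints and renumber. For each $i$ this is a bijection onto the
  matchings counted by $F(n-1,k)$. No remaining edge changes weight,
  because the weight of an edge depends only on edges that close after
  it. Hence
  \begin{equation}\label{e:table}
    F(n,k+1)=F(n+1,k)+(n-1+c)F(n-1,k).
  \end{equation}

  Multiplying \eqref{e:rec} by $x^k$ and applying $\Lc$ shows that
  $\Lc(x^kH_n)$ also satisfies \eqref{e:table}. The two arrays agree by
  definition for $n=-1$ and $n=0$, so they agree for all $n$ by
  induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orth}]
  Since $n$ openers need $n$ closers, $F(n,k)=0$ for $k<n$. Taking
  $k=n-1$ in \eqref{e:table} then gives $F(n,n)=(n-1+c)F(n-1,n-1)$, so
  $F(n,n)=(c)_n$. We may assume $m\le n$. As $H_m$ is monic of degree
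  $m$, the lemma gives $\Lc(H_nH_m)=F(n,m)$.
\end{proof}

For example, $\Lc(x^2H_2)=\mu_4-c\mu_2=c^2+c$, which is the total weight
of the two matchings $(1,3)(2,4)$ and $(1,4)(2,3)$.

\subsection{Relation to earlier proofs}

Drake's proof uses a matching model for $H_n$, two-colored matchings for
the product $H_nH_m$, a sign-reversing involution checked in four cases,
and a bijection from its fixed points to permutations weighted by
left-to-right maxima. Our edge $e$ is the edge that his involution
recolors, and we owe that choice to him. Deleting the edge instead makes
all four constructions unnecessary.

The shortest other route we know has three stages. Favard's theorem
\cite[Chapter~I]{Chihara} supplies a functional. The theory of Flajolet
\cite{Flajolet} and Viennot \cite{Viennot} writes its moments as sums
over Dyck paths. Finally, the Hermite history bijection turns labeled
paths into matchings, and the labels are translated into nestings or
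crossings. From this route we keep only the recurrence for
$\Lc(x^kH_n)$, which is the classical Stieltjes tableau and underlies
the usual proof of Favard's theorem. The simplification is that every
entry of the tableau is itself a sum over complete matchings. One
deletion therefore identifies the moments and yields the norms, and
orthogonality is the fact that a certain set of matchings is empty.

Arguments of this type have precedents. At $c=1$, Lemma~\ref{t:key} is a
special case of the formula of Azor, Gillis and Victor \cite{AGV} and
Godsil \cite{Godsil} for integrals of products of Hermite polynomials.
Ismail, Kasraoui and Zeng \cite{IKZ} prove such formulas by checking
difference equations. Cigler and Zeng \cite{CZ} and Cho \cite{Cho}
interpret the Stieltjes tableaux of other families by incomplete
matchings.

\section{Associated Hermite moments, paths, and rooted maps}
\label{s:moments}

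In this section we recover other descriptions of $\mu_k(c)$ from
\cite{Drake}. Observe that \eqref{e:table} and the initial values
$F(n,0)=\delta_{n,0}$ determine $F$, by induction on $k$. In particular,
(A) and (B) give the same $F$, and hence the same moments.

\subsection{Dyck paths}\label{s:dyck}

Consider paths of $k$ steps $\pm1$ that go from height $n$ to height $0$
and never go below $0$. Give a down step from height $j$ weight $j-1+c$,
and an up step weight $1$. The total weight is $\delta_{n,0}$ when
$k=0$, and removing the first step shows that it satisfies
\eqref{e:table}. So it equals $F(n,k)$. Taking $n=0$ shows that
$\mu_k(c)$ is the Dyck path sum with which \cite[\S1]{Drake} introduces
$\Lc$. Thus Theorem~\ref{t:orth} holds under each of Drake's three
descriptions of the functional.

\subsection{Connected matchings and rooted maps}

A complete matching of $[N]$ is \emph{connected} if $[t]$ contains more
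openers than closers whenever $0<t<N$. Give it weight $c^{s-1}$, where
$s$ is its number of nonnested edges.

A \emph{rooted map} on an orientable surface can be described as a
finite set of edge ends, with a pairing of the ends into edges, a
permutation of the ends whose cycles are the vertices, and one
distinguished end, the root. The underlying graph must be connected, and
maps are taken up to isomorphism. We also allow the map with one vertex
and no edges. Give a map with $v$ vertices weight $c^{v-1}$.

Arqu\`es and B\'eraud \cite{AB} counted rooted maps by edges and
vertices. Drake \cite[\S4]{Drake} proves the next theorem by composing a
bijection of Ossona de~Mendez and Rosenstiehl \cite{OR} with a
tail-swapping bijection. We use the traversal of \cite{OR}, in a form
close to that of Cori \cite[\S2]{Cori}, to go directly from maps to
complete matchings, so no tails need to be swapped.

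\begin{theorem}\label{t:maps}
  The connected matchings of $[2r+2]$ have total weight $\mu_{2r}(c+1)$,
  and so do the rooted maps with $r$ edges.
\end{theorem}

\begin{proof}[Proof for connected matchings]
  Let $C(n,k)$ be the total weight of the connected matchings of
  $[n+k+2]$ in which $1,\dots,n+1$ are openers, and put $C(-1,k)=0$.
  Then $C(n,0)=\delta_{n,0}$. For $n\ge1$, apply the deletion of
  Lemma~\ref{t:key} at vertex $n+2$. It replaces an initial run of $n+1$
  openers and one closer by a run of $n$ openers, so it preserves
  connectedness in both directions. Therefore
  \[
    C(n,k+1)=C(n+1,k)+(n+c)C(n-1,k).
  \]
  This also holds for $n=0$, since vertex $2$ is an opener in any
  connected matching with more than two vertices. It is \eqref{e:table}
  with $c+1$ in place of $c$, so $C(0,2r)=\mu_{2r}(c+1)$.
\end{proof}

\begin{proof}[Proof for rooted maps]
  The case $r=0$ is clear, so let $r\ge1$. By weighting (A),
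  $\mu_{2r}(c+1)$ counts complete matchings of $[2r]$ in which any
  subset of the nonnested edges is marked, with weight $c$ for each
  mark.

  Given such a marked matching, cut $[2r]$ just before the closer of
  each marked edge. Make each resulting interval a vertex, cyclically
  ordered from left to right. Keep the edges, and let $1$ be the root.
  Every interval after the first begins with a closer, whose partner
  lies in an earlier interval, so the graph is connected. We obtain a
  rooted map with one more vertex than there are marks.

  To invert this construction we use the following restatement of the
  definition of nesting:
  \begin{quote}
    $(*)$\quad An edge $(i,j)$ is nonnested if and only if $i$ is the
    least element of $[j-1]$ whose partner is not in $[j-1]$.
  \end{quote}
  Given a rooted map, number its edge ends $1,2,\dots$ as follows. Go
  once around the root vertex, starting at the root. While unnumbered
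  ends remain, connectedness provides a numbered end with an unnumbered
  partner. Take the least such end, mark its edge, and go once around
  the partner's vertex, starting at the partner. By $(*)$ the marked
  edges are nonnested, and cutting the resulting marked matching returns
  the map.

  Conversely, run this procedure on the map made from a marked matching.
  It numbers the first interval correctly. Suppose it has correctly
  numbered some intervals with union $[j-1]$, where $j\le2r$. The edge
  closing at $j$ is marked, hence nonnested, so by $(*)$ it is the edge
  chosen next, and the next interval is numbered correctly too. The two
  constructions are therefore inverse to each other.
\end{proof}

\section{Other weights, linearizations, and an open question}

The proof of Theorem~\ref{t:orth} allows more general weights. Give
weight $w_{a,b}$ to an edge that is nested by $a$ edges and has $b$
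right crossings. The deleted edge has $(a,b)=(i-1,n-i)$, so the same
argument works with $n-1+c$ replaced by
$\lambda_n=\sum_{a+b=n-1}w_{a,b}$ in \eqref{e:rec} and \eqref{e:table},
and gives the norms $\lambda_1\cdots\lambda_n$. Moments of this
generality were obtained from labeled Dyck paths by Sokal and Zeng
\cite{SZ}.

One might hope to extend Lemma~\ref{t:key} to longer products. Drake
\cite[\S2]{Drake} conjectured that if $n_1\le\dots\le n_p$, then
$\Lc(H_{n_1}\cdots H_{n_p})$ is the total weight under (B) of the
complete matchings on consecutive blocks of sizes $n_1,\dots,n_p$ with
no edge inside a block. This fails for three blocks of size $4$.

Indeed, \eqref{e:rec} gives
\[
  H_4=x^4-(3c+3)x^2+c(c+2),\qquad
  x^2H_4=H_6+(2c+7)H_4+(c+2)(c+3)H_2.
\]
By Theorem~\ref{t:orth}, $\Lc(x^2H_4^2)=(2c+7)(c)_4$ and
$\Lc(x^4H_4^2)=(6c^2+42c+75)(c)_4$, so
\[
  \Lc(H_4^3)=(c^2+17c+54)\,(c)_4.
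\]
In the matchings, the first block consists of openers and the last of
closers, so the middle block has two of each. An edge has weight $c$
exactly when, at the moment it closes, it is the most recently opened of
the open edges. The two middle closers have $4$ and $3$ possible
partners, all in the first block. One of a closer's choices has weight
$c$ if no middle opener precedes that closer, and otherwise none does.
The middle block thus contributes $(c+3)(c+2)$ for the pattern that
begins with both closers, $3(c+3)$ for each of the two other patterns
that begin with a closer, and $12$ for each of the remaining three. The
last block contributes $(c)_4$. The total is
\[
  (c^2+11c+60)\,(c)_4\ne\Lc(H_4^3).
\]
We do not know whether some other natural weighting of these matchings
gives the linearization coefficients.

\begin{thebibliography}{99}

\bibitem{AB} D.~Arqu\`es and J.-F.~B\'eraud, \emph{Rooted maps on
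orientable surfaces, Riccati's equation and continued fractions},
Discrete Math. 215 (2000), 1--12.

\bibitem{AW} R.~Askey and J.~Wimp, \emph{Associated Laguerre and Hermite
polynomials}, Proc. Roy. Soc. Edinburgh Sect. A 96 (1984), 15--37.

\bibitem{AGV} R.~Azor, J.~Gillis and J.~D.~Victor, \emph{Combinatorial
applications of Hermite polynomials}, SIAM J. Math. Anal. 13 (1982),
879--890.

\bibitem{Chihara} T.~S.~Chihara, \emph{An introduction to orthogonal
polynomials}, Gordon and Breach, 1978.

\bibitem{Cho} Y.~Cho, \emph{Positivity and multivariate extensions of
two-parameter Askey--Wilson moments}, arXiv:2611.30684.

\bibitem{CZ} J.~Cigler and J.~Zeng, \emph{A curious $q$-analogue of
Hermite polynomials}, J. Combin. Theory Ser. A 118 (2011), 9--26.

\bibitem{Cori} R.~Cori, \emph{Indecomposable permutations, hypermaps and
labeled Dyck paths}, arXiv:0812.0440.

\bibitem{Drake} D.~Drake, \emph{The combinatorics of associated Hermite
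polynomials}, arXiv:0709.0987.

\bibitem{Flajolet} P.~Flajolet, \emph{Combinatorial aspects of continued
fractions}, Discrete Math. 32 (1980), 125--161.

\bibitem{Godsil} C.~D.~Godsil, \emph{Hermite polynomials and a duality
relation for matchings polynomials}, Combinatorica 1 (1981), 257--262.

\bibitem{IKZ} M.~E.~H.~Ismail, A.~Kasraoui and J.~Zeng, \emph{Separation
of variables and combinatorics of linearization coefficients of
orthogonal polynomials}, arXiv:1112.0970.

\bibitem{OR} P.~Ossona de~Mendez and P.~Rosenstiehl, \emph{Transitivity
and connectivity of permutations}, Combinatorica 24 (2004), 487--501.
See also their \emph{Encoding pointed maps by double occurrence words}.

\bibitem{SZ} A.~D.~Sokal and J.~Zeng, \emph{Some multivariate master
polynomials for permutations, set partitions, and perfect matchings, and
their continued fractions}, Adv. in Appl. Math. 138 (2022), 102341.

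\bibitem{Viennot} G.~Viennot, \emph{Une th\'eorie combinatoire des
polyn\^omes orthogonaux g\'en\'eraux}, lecture notes, Universit\'e du
Qu\'ebec \`a Montr\'eal, 1983.

\end{thebibliography}
\end{document}
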